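# Energetics and gravitational-wave phase of binary neutron star inspirals: Coupling of the stars' rotation to tides

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin and tidal effects in binary neutron star (BNS) inspirals are often treated as additive. For comparable masses, their coupling has been known only at its leading, 6.5 post-Newtonian (PN), order. We derive the next two spin-orbit orders of the tidal binding energy and angular momentum, 7.5PN and 8.5PN, for circular orbits, aligned spins, any mass ratio, and mass-quadrupole tides. Lorentz invariance reduces the mass dependence of the tidal field to a few numbers. We fix these with published self-force results and an analytical calculation in the opposite mass limit. At 7.5PN the two limits overdetermine the answer and agree exactly. We also derive the leading term quadratic in the spins of the tidal gravitational-wave (GW) phase, at 7PN, with arbitrary spin-induced quadrupoles. For equal masses the two new orders raise the spin-tide energy by about 40% at a GW frequency $M\omega_{22}=0.11$.

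## I. Introduction

The GW signal of a BNS inspiral measures the tidal deformability of the stars and hence the equation of state of dense matter. Neutron stars also rotate, so this measurement needs a model of spin and tides acting together.

Dietrich, Bernuzzi, Ujevic and Tichy [1] separated the two effects in numerical relativity simulations with spins $\chi\sim0.1$. They wrote the binding energy as a sum of point-mass, tidal, spin-orbit (SO) and spin-spin terms,
$$E\approx E_0+E_T+E_{SO}+E_{S^2}+E_{S\leftrightarrow S},\tag{1}$$
with $E_T$ independent of the spins, and split the GW phase similarly. Their extracted SO term exceeded the analytical prediction in the last orbits. They cautioned that Eq. (1) might fail there.

Without spin, the tidal dynamics is known to relative 3PN order and the tidal phase to 7.5PN [2–5]. With spin much less is known. The leading spin-tide coupling, at 6.5PN, was derived by Abdelsalhin, Gualtieri and Pani [6]; see also [7]. This is still the order used in recent PN waveform studies [8]. The tidal field in a spinning binary is available to the corresponding relative 1.5PN order [9].

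Results beyond that order cover special regimes: leading order in Newton's constant [10], a deformed test body in Kerr spacetime [11], and first order in the mass ratio. In the last regime Bini and Geralico [12,13] computed the tidal invariants to high PN order, extending the nonspinning work of [14], and left their transcription to comparable masses open. The effect of rotation on the star's own response is a separate question [15]. Waveform models still disagree with simulations of rapidly spinning BNSs [16].

Here we compute the following terms omitted from Eq. (1), for any mass ratio:

1. the SO part of the tidal field through relative 3.5PN order, Eq. (13);
2. the spin-tide energetics at 7.5PN and 8.5PN, Eqs. (16) and (17);
3. the tidal energetics and phase quadratic in the spins at 7PN, Eqs. (19) and (23).

To our knowledge these are new. The idea that polynomial mass dependence lets self-force results determine comparable-mass dynamics comes from [17,18]. We use a version that works directly on circular orbits. The work is entirely analytical.

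Section II sets up the method, and Sec. III determines the tidal field. Sections IV and V treat the dynamics and the GW phase. Section VI summarizes the results and their limits. The Appendix contains the perturbation calculation.

We set $G=c=1$ and $M=M_A+M_B=1$. Star $A$ is deformed, and the tides of star $B$ follow from $A\leftrightarrow B$. We write $X=X_A=M_A$, $Y=X_B=1-X$, $\nu=XY$, and $a_i=S_i/M_i=X_i\chi_i$. The orbital frequency is $\Omega=x^{3/2}$.

## II. Methods

### A. Effective action

To the action of two spinning point particles we add
$$S_T=\frac{\mu}{4}\int d\tau_A\,\mathcal E_{ab}\mathcal E^{ab}.$$
Here $\mathcal E_{ab}$ is the regularized electric part of the curvature at star $A$, and $\mu=\frac23k_2R_A^5$. We work to first order in $\mu$.

On a circular orbit the reflection symmetries make $\mathcal E_{ab}$ diagonal in the radial, tangential and normal directions. Its two independent components have azimuthal numbers $m=0,2$:
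$$\mathcal E_0=\mathcal E_{\perp\perp},\qquad \mathcal E_2=\tfrac13(\mathcal E_{\phi\phi}-\mathcal E_{rr}),\qquad \mathcal E_{ab}\mathcal E^{ab}=\tfrac32\mathcal E_0^2+\tfrac92\mathcal E_2^2 .$$
To linear order in the spins we write
$$\mathcal E_m=Yx^3e_m,\qquad e_m=\bar e_m+x^{3/2}\left(a_Ae_m^A+a_Be_m^B\right).\tag{2}$$

Let $L=J-S_A-S_B$ and $F=M_{\rm ADM}-\Omega L$. The first law of binary mechanics [19] gives $L=-\partial F/\partial\Omega$. For point particles it also gives the redshift $z=d\tau_A/dt=\partial F/\partial M_A$, at fixed $\Omega$, $M_B$ and spins.

The first-order change of a stationary action is the perturbation evaluated on the unperturbed solution [3]. The tidal part of $F$ is therefore
$$F_T=-\tfrac32\nu k\,x^6\,T,\qquad T=\tfrac14z\,(e_0^2+3e_2^2)=\sum_nT_nx^n,\qquad k=\frac{Y}{X}\mu .\tag{3}$$
For the variables $E_b=(M_{\rm ADM}-1)/\nu$ and $\ell=L/\nu$ of [1], the tidal parts are
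$$E_b^T(x)=\frac k2\sum_n(9+2n)\,T_nx^{6+n},\qquad \ell^T(x)=k\sum_n(6+n)\,T_nx^{9/2+n}.\tag{4}$$
At fixed angular momentum, $E_b^T(\ell)=F_T/\nu$, evaluated at the point-particle value of $x$ for the given $\ell$ and spins.

### B. Point-particle orbit

We take two results from [20], with the covariant spin condition. The first is the inverse separation $\gamma=1/r$ in harmonic coordinates:
$$\begin{aligned}\frac\gamma x={}&1+\left(1-\tfrac\nu3\right)x+\left(1-\tfrac{65}{12}\nu\right)x^2+x^{3/2}\sum_ia_i\Big\{1-\tfrac13X_i+\left(2-\tfrac23X_i+\tfrac89\nu X_i\right)x\\&+\left[3-X_i-\nu\left(\tfrac{61}6-\tfrac{39}4X_i\right)-\nu^2\left(\tfrac83+\tfrac23X_i\right)\right]x^2\Big\}.\end{aligned}\tag{5}$$
The second is the energy, which is equivalent to
$$\begin{aligned}F_0={}&1-\nu\left[\tfrac32x+\tfrac18(9+\nu)x^2+\tfrac1{16}\left(27-19\nu+\tfrac13\nu^2\right)x^3\right]\\&+\nu x^{5/2}\sum_ia_i\left[\tfrac12(3+X_i)+\tfrac38\left(3+5X_i-\tfrac{10}3\nu-\tfrac19\nu X_i\right)x\right].\end{aligned}\tag{6}$$
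Restoring $M$ and differentiating gives, to the order needed,
$$\begin{aligned}\frac{z-1}{Y}={}&-\tfrac12(3-X)x-\tfrac1{24}\left(27+15X-11X^2+5X^3\right)x^2\\&+a_Ax^{5/2}\left[-\tfrac23X^2+\left(X+2X^2-\tfrac{17}9X^3-\tfrac19X^4\right)x\right]\\&+a_Bx^{5/2}\left[2-\tfrac53X+\tfrac23X^2+\left(3-\tfrac{16}3X+\tfrac{55}9X^2-\tfrac{43}{18}X^3+\tfrac19X^4\right)x\right].\end{aligned}\tag{7}$$

We also need the special-relativistic relative speed $V=(v_A+v_B)/(1+v_Av_B)$, without spin. The coordinate speeds satisfy $v_A+v_B=r\Omega$ and $v_Av_B=\nu r^2\Omega^2+O(x^3)$, so
$$V=x^{1/2}\left[1-\left(1+\tfrac23\nu\right)x+\left(\tfrac{31}4\nu+\tfrac19\nu^2\right)x^2\right].\tag{8}$$

### C. Dependence on the masses

To linear order in the spins, and at the PN orders considered, the tidal field has the form
$$\mathcal E_m=Y\gamma^3\left[P_m+\gamma V\left(a_AP_m^A+a_BP_m^B\right)\right],\tag{9}$$
where **the coefficient of $\gamma^n$ in each $P$ is a polynomial in $X$ of degree at most $n$.** This follows in three steps.

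(i) In harmonic coordinates the conservative equations of motion and the regularized field are Poincaré covariant. After the accelerations are eliminated, each PN order is a polynomial in the masses, the $a_i$, the velocities, $1/r$ and the unit separation vector.

(ii) Boost to the inertial frame in which $A$ is momentarily at rest. The boost is orthogonal to the separation. The two positions therefore remain simultaneous, $r$ is unchanged, and $B$ moves tangentially with speed $V$. The scalars $r^2\mathcal E_m$ are then series with numerical coefficients in
$$M_A/r=X\gamma,\qquad M_B/r=Y\gamma,\qquad V^2,\qquad a_iV/r .$$
Time reversal requires the factor $V$ next to each spin. Every term contains $M_B$, because the regularized curvature of an isolated body vanishes.

(iii) The same reasoning applies to the second time derivative of the distance measured in the rest frame of $A$. This scalar vanishes on a circular orbit, giving $V^2-X\gamma-Y\gamma+\dots=0$ as a series in the same variables. Solving it by iteration eliminates $V^2$. Each $P$ is then a series in $X\gamma$ and $(1-X)\gamma$, as claimed.

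Step (i) requires that logarithms and tails be absent. A logarithm needs a local operator that mixes with $\mathcal E_{ab}$, with a coefficient built from $M_A$ and $S_A$. By dimensional analysis and time reversal, the first spin-independent ones, such as $M_A^2\ddot{\mathcal E}_{ab}$, enter at relative order $x^3$. Their SO corrections, and the first such operators containing $S_A$, enter at $x^{9/2}$. Conservative tails begin at $x^4$. None of these affects the nonspinning terms through $x^2$ or the SO terms through $x^{7/2}$.

Three data thus determine each of the first three orders: the value and slope at $X=0$, and the value at $X=1$.

## III. Tidal field

### A. Limiting configurations

Let $y=(M_B\Omega)^{2/3}$ and $\hat a_i=a_i/M_B$. At $X=0$ the test-body eigenvalues of [12,13] are equivalent, to linear order in the spins, to
$$e_2=\frac{(u/y)^3(1-2u)}{1-3y+2\hat a_By^{3/2}(1-y)},\qquad e_0=3e_2-2(u/y)^3,\tag{10}$$
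with $u=y\left[1+(\hat a_A+\frac23\hat a_B)y^{3/2}\right]$.

Let $\lambda_1$ and $\lambda_2$ be the coefficients of $M_A/M_B$ in $M_B^2\mathcal E_{rr}$ and $M_B^2\mathcal E_{\perp\perp}$ at fixed $y$. The results of [12,13] give
$$\begin{aligned}\lambda_1/y^3&=2+2y-\tfrac{19}4y^2+y^{3/2}\left[\hat a_A\left(8-12y-18y^2\right)-\hat a_B\left(4+\tfrac{95}3y+\tfrac{923}6y^2\right)\right],\\ \lambda_2/y^3&=-1-\tfrac32y-\tfrac{23}8y^2+y^{3/2}\left[\hat a_A\left(-4+2y+\tfrac92y^2\right)+\hat a_B\left(5+26y+\tfrac{3451}{24}y^2\right)\right].\end{aligned}\tag{11}$$
We obtained the $\hat a_A$ term of $\lambda_1$ from $\lambda_2$ and the quadratic invariant in [12], using Eq. (7). It also reproduces the cubic invariant given there.

To convert to fixed $x$, use $y=xY^{2/3}$, $\hat a_i=a_i/Y$ and $e_m=M_B^2\mathcal E_m/(Yy^3)$. The slope at $X=0$ of the $x^n$ coefficient of $\bar e_m$ or $e_m^i$ is then its self-force coefficient plus $(1-2n/3)$ times its test-body coefficient. The self-force series is $\lambda_2/y^3$ for $m=0$ and $-(2\lambda_1+\lambda_2)/(3y^3)$ for $m=2$.

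At $X=1$ a spinning test mass orbits a heavy rotating star. This limit is derived in the Appendix. Table I collects all the data.

**Table I.** Coefficients of $(x^0,x^1,x^2)$.

| | Value at $X=0$ | Slope at $X=0$ | Value at $X=1$ |
|---|---|---|---|
| $\bar e_0$ | $1,\ 3,\ 9$ | $0,\ -\frac12,\ -\frac{47}8$ | $1,\ \frac72,\ \frac{561}{56}$ |
| $\bar e_2$ | $1,\ 1,\ 3$ | $0,\ -\frac12,\ \frac{25}8$ | $1,\ \frac32,\ \frac{1403}{168}$ |
| $e_0^A$ | $3,\ 3,\ 9$ | $-1,\ 3,\ \frac32$ | $2,\ \frac{22}3,\ \frac{499}{28}$ |
| $e_2^A$ | $3,\ 1,\ 3$ | $-1,\ \frac{23}3,\ \frac{19}2$ | $2,\ 10,\ \frac{7211}{252}$ |
| $e_0^B$ | $-4,\ -16,\ -60$ | $1,\ \frac{62}3,\ \frac{3931}{24}$ | $-3,\ -8,\ -\frac{957}{56}$ |
| $e_2^B$ | $0,\ -\frac{16}3,\ -20$ | $1,\ \frac{32}3,\ \frac{1471}{24}$ | $1,\ \frac23,\ \frac{173}{168}$ |

### B. Arbitrary mass ratio

Insert Eqs. (5) and (8) into Eq. (9) and match Table I order by order. The unique solution is
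$$\begin{aligned}P_0&=1+\tfrac12X\gamma+\left(3+\tfrac{83}8X-\tfrac{159}{14}X^2\right)\gamma^2,\\ P_2&=1+\left(-2+\tfrac12X\right)\gamma+\left(5+\tfrac{401}{24}X-\tfrac{187}{14}X^2\right)\gamma^2,\\ P_0^A&=(-9+7X)\gamma+\left(-\tfrac{203}8X+\tfrac{997}{56}X^2\right)\gamma^2,\\ P_2^A&=(-3+9X)\gamma+\left(-\tfrac{1465}{24}X+\tfrac{2723}{72}X^2\right)\gamma^2,\\ P_0^B&=-6+(-6+2X)\gamma+\left(-30-\tfrac{67}8X+\tfrac{1299}{56}X^2\right)\gamma^2,\\ P_2^B&=-2+\left(-2+\tfrac83X\right)\gamma+\left(-10-\tfrac{877}{24}X+\tfrac{2545}{168}X^2\right)\gamma^2.\end{aligned}\tag{12}$$
In gauge-invariant form,
$$\begin{aligned}\bar e_0={}&1+\left(3-\tfrac12X+X^2\right)x+\left(9-\tfrac{47}8X+\tfrac{551}{84}X^2+\tfrac13X^4\right)x^2,\\ \bar e_2={}&1+\left(1-\tfrac12X+X^2\right)x+\left(3+\tfrac{25}8X+\tfrac{53}{28}X^2+\tfrac13X^4\right)x^2,\\ e_0^A={}&3-X+\left(3+3X+\tfrac{14}3X^2-\tfrac{10}3X^3\right)x\\&+\left(9+\tfrac32X+\tfrac{206}{21}X^2+\tfrac{941}{252}X^3-\tfrac73X^4-\tfrac{35}9X^5\right)x^2,\\ e_2^A={}&3-X+\left(1+\tfrac{23}3X+\tfrac{14}3X^2-\tfrac{10}3X^3\right)x\\&+\left(3+\tfrac{19}2X+\tfrac{52}{63}X^2+\tfrac{1807}{84}X^3-\tfrac73X^4-\tfrac{35}9X^5\right)x^2,\\ e_0^B={}&-4+X+\left(-16+\tfrac{62}3X-16X^2+\tfrac{10}3X^3\right)x\\&+\left(-60+\tfrac{3931}{24}X-\tfrac{44137}{252}X^2+\tfrac{19471}{252}X^3-\tfrac{242}9X^4+\tfrac{35}9X^5\right)x^2,\\ e_2^B={}&X+\left(-\tfrac{16}3+\tfrac{32}3X-8X^2+\tfrac{10}3X^3\right)x\\&+\left(-20+\tfrac{1471}{24}X-\tfrac{2747}{36}X^2+\tfrac{13199}{252}X^3-\tfrac{182}9X^4+\tfrac{35}9X^5\right)x^2.\end{aligned}\tag{13}$$

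At next-to-leading order the matching is overdetermined. The data at $X=0$ alone fix the $O(\gamma)$ terms of Eq. (12). They predict the four spin entries $\frac{22}3$, $10$, $-8$ and $\frac23$ at $X=1$, and the Appendix finds exactly these numbers without using self-force data.

The leading spin terms of Eq. (12) agree with the Lagrangian in Eq. (9) of [6]. The component $\mathcal E_0$ also couples to the spin-induced quadrupole, so its lower orders are implicit in the known cubic-in-spin dynamics [21]. This does not apply to $\mathcal E_2$, which supplies three quarters of the leading tidal energy.

## IV. Dynamics

### A. Energetics: linear in spin

Equations (3), (7) and (13) give the nonspinning coefficients
$$T_0=1,\quad T_1=\tfrac32+X+\tfrac32X^2,\quad T_2=\tfrac{51}8+\tfrac{33}4X+\tfrac{83}{21}X^2+\tfrac{17}6X^3+\tfrac78X^4 .\tag{14}$$
These reproduce the tidal binding energy through 7PN, obtained in [3,4] by direct PN iteration. The leading spin term is
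$$T_{3/2}=(6-2X)\,a_A-2(1-X)\,a_B .\tag{15}$$
The next two are our main result:
$$\boxed{T_{5/2}=\left(3+22X+\tfrac{26}3X^2-7X^3\right)a_A+\left(-17+\tfrac{59}3X-\tfrac{47}3X^2+7X^3\right)a_B}\tag{16}$$
$$\boxed{\begin{aligned}T_{7/2}={}&\left(\tfrac{69}4+\tfrac{91}2X+\tfrac{85}4X^2+\tfrac{3851}{63}X^3-\tfrac{473}{36}X^4-\tfrac{39}4X^5\right)a_A\\&+\left(-\tfrac{263}4+\tfrac{271}2X-\tfrac{37159}{252}X^2+\tfrac{9931}{126}X^3-\tfrac{1183}{36}X^4+\tfrac{39}4X^5\right)a_B\end{aligned}}\tag{17}$$
By Eq. (4), the tidal binding energy linear in the spins is
$$k\,x^{15/2}\left(6T_{3/2}+7T_{5/2}\,x+8T_{7/2}\,x^2\right).$$
Its three terms are of 6.5PN, 7.5PN and 8.5PN order.

### B. Energetics: quadratic in spin

Let $C_i$ be the spin-induced quadrupole coefficients, equal to 1 for black holes, and define
$$Q=C_Aa_A^2+2a_Aa_B+C_Ba_B^2,\qquad Q_B=C_Ba_B^2 .$$
The leading spin-spin Lagrangian is $\nu Q/(2r^3)$ [22]. The Newtonian potential of $B$ is $Y\left[1/r+Q_B(1-3\cos^2\theta)/(2r^3)\right]$. Its second derivatives give
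$$\mathcal E_0=\frac Y{r^3}\left(1+\frac{9Q_B}{2r^2}\right),\qquad \mathcal E_2=\frac Y{r^3}\left(1+\frac{5Q_B}{2r^2}\right).$$
Products of two SO terms are one PN order higher. The relevant circular-orbit Lagrangian is therefore
$$\frac{\mathcal L}\nu=\frac{r^2\Omega^2}2+\frac1r+\frac Q{2r^3}+\frac{3k}{2r^6}\left(1+\frac{6Q_B}{r^2}\right).$$
It is stationary at
$$rx=1+\tfrac12Qx^2+3kx^5+\left(24Q_B-\tfrac{27}2Q\right)kx^7 .\tag{18}$$
Evaluating the tidal term at the $k=0$ radius adds to $T_2$ the contribution
$$T_2^{SS}=6Q_B-3Q .\tag{19}$$

### C. Accuracy of the additive decomposition

For two stars of equal mass and deformability, the tidal constant of [1] is $\kappa_2^T=6k$. With $\bar\chi=(\chi_A+\chi_B)/2$, the cross term linear in spin that is missing from Eq. (1) is
$$E_{ST}(x)=4\kappa_2^T\,\bar\chi\,x^{15/2}\left[1+\tfrac{427}{288}x+\tfrac{25267}{3024}x^2\right].\tag{20}$$
The phasing interval of [1] ends at $M\omega_{22}=0.11$, or $x\approx0.145$. There the bracket equals $1+0.21+0.17$. For $\bar\chi=0.1$, $E_{ST}$ is about 1% of the tidal energy, so Eq. (1) is accurate at fixed frequency.

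At fixed $\ell$ the cross term is larger, mainly because the spin shifts $x$. The combination of equal-mass runs used in [1] to extract $E_{SO}$ retains every term linear in spin. It therefore measures $E_{SO}+E_{ST}$.

For their H4 configuration, $\kappa_2^T=188$, Eqs. (3) and (6) give $E_{ST}/E_{SO}\approx0.04$ at $\ell=3.74$ and $0.14$ at $\ell=3.50$. This has the sign of the excess they reported. The numbers are only indicative, since they use truncated series at first order in $\kappa_2^T$ close to merger.

## V. Gravitational waves

We now derive the phase term proportional to $\mu$ and quadratic in the spins. Only two radiative moments contribute to it at leading order.

The rotating part of the mass quadrupole is proportional to $\nu r^2+3\mu\mathcal E_2$. The spin-induced quadrupoles are axisymmetric and do not radiate directly. The spin part of the current quadrupole has amplitude $\frac32\nu r d$, where $d=a_A-a_B$ [22].

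In units of $\frac{32}5\nu^2x^5$, the relevant part of the flux is
$$\hat{\mathcal F}=x^4\left(r^2+\frac{3\mu}\nu\mathcal E_2\right)^2+\frac{d^2}{16}r^2x^4=1+\phi_2x^2+k\left(\phi_5x^5+\phi_7x^7\right).$$
Equation (18) gives
$$\phi_2=2Q+\frac{d^2}{16},\qquad \phi_5=12+\frac6Y,\qquad \phi_7=96Q_B-36Q+\frac{15Q_B-3Q}Y+\frac{3d^2}8 .\tag{21}$$
The corresponding energy terms follow from the Lagrangian of Sec. IV B and Eq. (4):
$$-2\,\frac{dE_b}{dx}=1-3Qx^2-54kx^5-312(2Q_B-Q)\,kx^7 .\tag{22}$$
In the ratio of Eq. (22) to $\hat{\mathcal F}$, the coefficient of $kx^7$ is
$$\left(540+\frac{45}Y\right)Q-\left(720+\frac{15}Y\right)Q_B+\left(\frac92+\frac3{4Y}\right)d^2 .$$

The stationary-phase relation $d^2\psi/d\Omega^2=2/\dot\Omega$ multiplies the $x^n$ term of this ratio by $40/[(2n-5)(2n-8)]$. For $n=5$ this returns the known coefficient $-24(1+11Y)\mu/X$ [2]. For $n=7$ it gives
$$\boxed{\psi_{SST}=\frac{3x^{9/2}}{128\nu}\,\frac\mu X\left[\tfrac{100}3(1+12Y)\,Q-\tfrac{100}9(1+48Y)\,Q_B+\tfrac59(1+6Y)\,d^2\right]+(A\leftrightarrow B)}\tag{23}$$

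## VI. Summary

We have computed couplings between stellar rotation and quadrupolar tides that the decomposition of [1] omits, beyond the leading order known from [6].

*Tidal field:* Equation (13) gives both components of the electric tidal tensor through next-to-next-to-leading SO order, for any mass ratio. It does not depend on the stellar response. It can therefore also be used when the $m=0$ and $m=2$ deformabilities differ or depend on frequency, as in [15].

*Energetics:* Equations (16) and (17) extend the spin-tide binding energy and angular momentum from 6.5PN to 8.5PN. The 7.5PN term is confirmed by two independent limits. The 8.5PN term is uniquely determined but has no such redundancy. It relies on the self-force coefficients in Eq. (11), which we have not rederived.

*Gravitational waves:* Equation (23) gives the 7PN phase term proportional to $\mu$ and quadratic in the spins. We have not obtained the SO tidal phase at 7.5PN or 8.5PN. The energy needed for it is now available, but the flux is not.

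*Other effects:* Magnetic, octupolar and rotational Love numbers multiply separate terms in the action and are not included. We do not address the merger, the remnant or the ejecta.

## Appendix: Tidal field on a heavy star

### 1. Reciprocity

Take $M_B\to0$ and give star $A$ a prescribed quadrupole $Q^{ab}$ that corotates with the orbit. The term of the reduced Lagrangian bilinear in $Q^{ab}$ and $M_B$ can be evaluated on either worldline.

On $A$ it is $-\frac12Q^{ab}\mathcal E_{ab}$. On $B$ it is the change of the test-body Lagrangian under the time-symmetric vacuum perturbation $h_{\mu\nu}$ generated by $Q^{ab}$. To linear order in $a_A$ the background is Kerr. In this Appendix $r$ is the Boyer–Lindquist radius, and
$$u=1/r,\qquad f=1-2u,\qquad D=r\partial_r,\qquad \omega=m\Omega .$$

The field $h_{\mu\nu}$ must reduce to a pure flat-space quadrupole at zeroth order in $M_A$. This fixes it up to homogeneous solutions of three kinds:

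- Those of relative size $M_A\omega$ or $M_Aa_A\omega^2$, and the radiation-reaction field, are odd under time reversal and drop out.
- Those of size $M_A^2\omega^2$ affect the nonspinning terms only from $x^3$ on, and the SO terms only from $x^{9/2}$ on.
- The remaining ones, including tails, enter at $x^4$ or beyond.

None changes Table I.

Let $K^\mu\partial_\mu=\partial_t+\Omega\partial_\phi$ and $N^2=-K^\mu K_\mu$. The circular-orbit Lagrangian of $B$ is $M_B(-N+a_Bb)$, where $b$ is the rotation rate of the Killing flow; compare Eq. (2.20) of [12]. To first order in $h_{\mu\nu}$,
$$b=\frac{N^2(\partial_rK_\phi-\partial_\phi K_r)-K_\phi\,\partial_rN^2}{2N\sqrt{-g_3}},$$
where $g_3$ is the determinant of the equatorial $(t,r,\phi)$ metric.

For the $a_B$ terms the background may be taken to be Schwarzschild. There $b=\Omega(1-3u)/N$, and stationarity shifts the radius by $\delta r=-a_B\Omega r$. At the geodesic radius $\partial_rN=0$ and $b=N\Omega$. Hence $\delta N=-h_{KK}/(2N)$ and
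$$2\,\delta b=\frac\Omega N(D-1)h_{KK}+\frac Nr\left(\partial_rh_{K\phi}-\partial_\phi h_{Kr}\right)-N\Omega h_3 .$$
Here an index $K$ denotes contraction with $K^\mu$, and $h_3$ is the equatorial trace.

The term $Dh_{KK}$ cancels against the shift of the radius. Normalize $h_{tt}\to r^{-3}$ at the particle in the Newtonian limit. Then, at the geodesic radius,
$$x^3e_m=(1-a_B\Omega)\frac{h_{KK}}N+a_BN\left[\frac{\partial_rh_{K\phi}-\partial_\phi h_{Kr}}r-\Omega h_3\right].\tag{A1}$$

### 2. Spin of the companion

Set $a_A=0$ and use the Regge–Wheeler gauge. On the equator, omitting $e^{im\phi-i\omega t}$,
$$h_{tt}=fH,\qquad h_{rr}=H/f,\qquad h_{tr}=-i\omega rW,\qquad h_{\phi\phi}=r^2\mathcal K .$$
With $s=\omega^2r^2$, the quadrupolar vacuum equations [23] are
$$(D+1)(fW)=H+\mathcal K,\qquad sW+D(fH)=fD\mathcal K,$$
$$f(D\mathcal K-H-3W)+(1-3u)\mathcal K=0 .$$
Their decaying near-zone solution is
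$$\begin{aligned}r^3H&=1+3u-\tfrac12s+\tfrac{50}7u^2-\tfrac43us+\tfrac1{24}s^2,\\ r^3\mathcal K&=1+\tfrac52u+\tfrac12s+\tfrac{36}7u^2+\tfrac{25}{12}us+\tfrac5{24}s^2,\\ r^3W&=-1-\tfrac{23}6u+\tfrac16s-\tfrac{451}{42}u^2-\tfrac5{12}us+\tfrac18s^2 .\end{aligned}$$
Equation (A1) becomes
$$\bar e_m=\frac{r^3(fH+x\mathcal K)}N,\qquad e_m^B=-\bar e_m+Nr^3\left[(1+D)\mathcal K-m^2W\right].$$
Setting $u=x$, $s=m^2x$ and $N=\sqrt{1-3x}$ gives the $X=1$ entries for $\bar e_m$ and $e_m^B$ in Table I.

### 3. Spin of the deformed star

Set $a_B=0$ and $a=a_A$. A solution $\Psi=R(r)S(\theta)e^{im\phi-i\omega t}$ of the spin $-2$ Teukolsky equation generates the vacuum perturbation [24]
$$\begin{aligned}h_{\mu\nu}=\big\{&-l_\mu l_\nu(\delta+\bar\alpha+3\beta-\tau)(\delta+4\beta+3\tau)-m_\mu m_\nu(D-\rho)(D+3\rho)\\&+l_{(\mu}m_{\nu)}\left[(D-\rho+\bar\rho)(\delta+4\beta+3\tau)+(\delta-\bar\alpha+3\beta-\bar\pi-\tau)(D+3\rho)\right]\big\}\Psi .\end{aligned}$$
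In this formula only, the symbols are the Newman–Penrose quantities of the Kinnersley tetrad.

Define
$$\mathcal D=\partial_r-\frac{i(\omega r^2-am)}{r^2f},\qquad L_n=\partial_\theta-\frac m{\sin\theta}+a\omega\sin\theta+n\cot\theta ,$$
and let $(S_0,S_1,S_2)=(S,\,L_2S,\,L_1L_2S)$ at $\theta=\pi/2$. To linear order in $a$, the quantity $Z=-2r^2h_{KK}$ on the equator is
$$Z=p^2\left(S_2-\tfrac{2ia}rS_1\right)R+2ipq\,S_1(r\mathcal D-2)R-q^2S_0\left(r^2\mathcal D^2-2r\mathcal D\right)R,\tag{A2}$$
with $p=1-a\Omega$ and $q=r\Omega-a/r$.

*Angular functions.* Put $c=\cos\theta$ and $\sigma=(1+c)^{1+m/2}(1-c)^{1-m/2}$. We need the quadrupole mode $\Psi_2$ to $O(a)$ and the octupole mode $\Psi_3$ at $a=0$. For $m=0,2$ they are:

| Mode | $S$ | Eigenvalue $\lambda$ | $(S_0,S_1,S_2)$ |
|---|---|---|---|
| $\Psi_2$ | $\sigma(1+\frac23a\omega c)$ | $4-\frac{10}3ma\omega$ | $(1,\ -2m+\frac13a\omega,\ 4m^2-4-\frac43ma\omega)$ |
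| $\Psi_3$ | $\sigma(c-\frac m3)$ | $10$ | $(-\frac m3,\ \frac23m^2-1,\ 0)$ |

*Radial functions.* With $\xi=i\omega r$ and $\eta=iam/r$, the radial equation is
$$f^2D(D-1)R-2f(1-u)DR+\left[(\xi-\eta)(4-4u-\xi+\eta)-f(8\xi+\lambda)\right]R=0 .$$
To the order needed, its decaying solutions are
$$\begin{aligned}rR_2={}&1-\xi+\tfrac12\xi^2-\tfrac16\xi^3+\tfrac1{24}\xi^4+u\left(1-\tfrac32\xi^2+\tfrac53\xi^3\right)+u^2\left(\tfrac87-\tfrac{26}{21}\xi\right)\\&+\eta\Big[\tfrac23-\tfrac43\xi+\xi^2-\tfrac49\xi^3+\tfrac5{36}\xi^4-\tfrac1{24}\xi^5+u\left(\tfrac43-2\xi+\tfrac{13}9\xi^3\right)+u^2\left(\tfrac{33}{14}-\tfrac{85}{21}\xi\right)\Big],\\ r^2R_3={}&1-\tfrac23\xi+\tfrac16\xi^2-\tfrac1{72}\xi^4+u\left(2-\tfrac{10}9\xi^2\right)+\tfrac{10}3u^2 .\end{aligned}$$

*Flat-space condition.* The tetrad depends on $a$ even at $M_A=0$, so $\Psi_2$ alone is not a pure quadrupole. A related mixing arises in horizon absorption [9]. For $M_A=\omega=0$,
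$$-2r^2h_{tt}=\left[\left(1-\tfrac{2iac}r\right)L_1L_2-\tfrac{2ia}r\sin\theta\,(D-1)L_2\right]\Psi .$$
For $\Psi_2$ the $O(a)$ part of this expression is
$$\frac{ia}{r^2}\left[\left(\tfrac{2m}3-2c\right)L_1L_2\sigma+4\sin\theta\,L_2\sigma\right]=-\frac{2ia}{r^2}L_1L_2\left[\sigma\left(c-\tfrac m3\right)\right].$$
It is cancelled by adding $2ia\Psi_3$. By rotational covariance and dimensional analysis, the only other flat-space term of order $a$ is a rescaling proportional to $ma\omega$. Thus
$$\Psi=(1+c_0\,ma\omega)\Psi_2+2ia\Psi_3 ,$$
where $c_0$ is a pure number.

*Evaluation on the orbit.* With $w=r\Omega$, the circular geodesic satisfies
$$u=w^2(1+2a\Omega),\quad N^2=1-3w^2,\quad w^2=x\left(1-\tfrac43a\Omega\right),\quad u^3=x^3(1+2a\Omega).$$
The time-symmetric part of $Z$ is its real part. With $\hat Z=r\,{\rm Re}\,Z/(4m^2-4)$, Eq. (A1) reads
$$e_m=\frac{(1+2a\Omega)\,\hat Z}{\sqrt{1-3w^2}} .\tag{A3}$$
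Equation (A2) gives:

| $m$ | $\hat Z[\Psi_2]$ | $\hat Z[2ia\Psi_3]$ |
|---|---|---|
| 0 | $1+2w^2+\frac{51}{14}w^4-a\Omega\,(4+5w^2+3w^4)$ | $a\Omega\,(4+10w^2+20w^4)$ |
| 2 | $1+\frac{209}{42}w^4+a\Omega\,(\frac43+\frac{31}9w^2+\frac{167}7w^4)$ | $a\Omega\,(\frac{20}9+\frac{50}9w^2+\frac{392}{27}w^4)$ |

The nonspinning parts agree with $r^3(fH+x\mathcal K)$ from the Regge–Wheeler calculation.

Equations (9) and (10) imply $e_m^A=3-X+O(x)$. At $X=1$ the prefactor in Eq. (A3) already supplies this value, so $\hat Z$ can have no term $a\Omega\,w^0$. This holds automatically for $m=0$, and for $m=2$ it fixes $c_0=-\frac89$.

The spin parts of $\hat Z$ are then $a\Omega(5w^2+17w^4)$ for $m=0$ and $a\Omega(9w^2+\frac{1303}{63}w^4)$ for $m=2$. Expanding Eq. (A3) at fixed $x$ gives the remaining entries of Table I:
$$e_0^A=2+\tfrac{22}3x+\tfrac{499}{28}x^2,\qquad e_2^A=2+10x+\tfrac{7211}{252}x^2 .$$

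## References

[1] T. Dietrich, S. Bernuzzi, M. Ujevic, W. Tichy, arXiv:1611.07367.

[2] É. Flanagan, T. Hinderer, arXiv:0709.1915; J. Vines, É. Flanagan, T. Hinderer, arXiv:1101.1673.

[3] D. Bini, T. Damour, G. Faye, arXiv:1202.3565.

[4] Q. Henry, G. Faye, L. Blanchet, arXiv:1912.01920; arXiv:2005.13367.

[5] M. K. Mandal et al., arXiv:2308.01865; arXiv:2412.01706.

[6] T. Abdelsalhin, L. Gualtieri, P. Pani, arXiv:1805.01487.

[7] P. Landry, arXiv:1805.01882; X. Jiménez-Forteza et al., arXiv:1807.08016; G. Castro, L. Gualtieri, A. Maselli, P. Pani, arXiv:2204.12510.

[8] G. Morras, G. Pratten, P. Schmidt, A. Buonanno, arXiv:2604.11903; A. Valletta et al., arXiv:2611.14628.

[9] M. V. S. Saketh, J. Steinhoff, J. Vines, A. Buonanno, arXiv:2212.13095. For the nonspinning 1PN field, see S. Taylor, E. Poisson, arXiv:0806.3052.

[10] R. Aoude, K. Haddad, A. Helset, arXiv:2012.05256.

[11] J. Steinhoff, D. Puetzfeld, arXiv:1205.3926; M. Rahman, M. Shahzadi, A. Pound, J. Mathews, arXiv:2606.28937.

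[12] D. Bini, A. Geralico, arXiv:1806.03495.

[13] D. Bini, A. Geralico, arXiv:1806.08765.

[14] D. Bini, T. Damour, arXiv:1409.6933; S. R. Dolan et al., arXiv:1406.4890.

[15] J. Steinhoff, T. Hinderer, T. Dietrich, F. Foucart, arXiv:2103.06100.

[16] N. Williams, T. Dietrich, arXiv:2609.19975.

[17] J. Vines, J. Steinhoff, A. Buonanno, arXiv:1812.00956; T. Damour, arXiv:1912.02139.

[18] D. Bini, T. Damour, A. Geralico, arXiv:1909.02375; A. Antonelli et al., arXiv:2003.02391.

[19] L. Blanchet, A. Buonanno, A. Le Tiec, arXiv:1211.1060.

[20] A. Bohé, S. Marsat, G. Faye, L. Blanchet, arXiv:1212.5520, Sec. IV; S. Marsat et al., arXiv:1210.4143; L. Blanchet, arXiv:1310.1528.

[21] S. Marsat, arXiv:1411.4118; M. Levi, R. Morales, Z. Yin, arXiv:2210.17538.

[22] L. E. Kidder, arXiv:gr-qc/9506022; E. Poisson, arXiv:gr-qc/9709032.

[23] T. Regge, J. A. Wheeler, Phys. Rev. 108, 1063 (1957); F. J. Zerilli, Phys. Rev. D 2, 2141 (1970).

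[24] S. A. Teukolsky, Astrophys. J. 185, 635 (1973); P. L. Chrzanowski, Phys. Rev. D 11, 2042 (1975); R. M. Wald, Phys. Rev. Lett. 41, 203 (1978); L. S. Kegeles, J. M. Cohen, Phys. Rev. D 19, 1641 (1979).
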